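\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title{Self-shrinking and minimal doughnuts\\ over arbitrary isoparametric submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed embedded hypersurfaces swept out by a loop of parallel isoparametric submanifolds. Our main result provides a simple closed geodesic for every uniformly log-concave weight on a convex planar domain that decays suitably at the boundary. The weight need not have any symmetry. We deduce that for every isoparametric hypersurface $M$ of a sphere there is a closed embedded self-shrinker diffeomorphic to $\Sp^1\times M$. This was known when the principal curvatures of $M$ have equal multiplicities. In particular, $\Sp^1\times\Sp^a\times\Sp^b$ embeds as a self-shrinker for all $a,b\geq1$. We also obtain an embedded minimal hypersurface $\Sp^1\times M$ for every isoparametric submanifold $M$ of codimension two in a sphere, and an analogous result in symmetric spaces of rank two.
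\end{abstract}

\section{Introduction}

A hypersurface of Euclidean space is a \emph{self-shrinker} if its mean curvature vector satisfies $\vec H=-\frac12x^\perp$. Such hypersurfaces contract homothetically under the mean curvature flow and model its singularities. The first closed embedded example other than the round sphere was the ``doughnut'' $\Sp^1\times\Sp^{n-1}\subset\R^{n+1}$ of Angenent \cite{An92}. It is obtained by rotating a simple closed curve in a half-plane. In line with the reduction principle of Hsiang and Lawson \cite{HL}, this curve is a geodesic for a conformal metric that degenerates along the axis.

The spheres of revolution in this construction can be replaced by the parallel copies of any isoparametric hypersurface $M\subset\Sp^n$. If $M$ has $g$ distinct principal curvatures, the half-plane becomes a wedge of angle $\pi/g$. The metric degenerates along its two walls at rates given by the multiplicities $m_1,m_2$ of the principal curvatures. McGrath \cite{Mc} found a doughnut for $M=\Sp^a\times\Sp^a$, and Riedler \cite{Ri} found one whenever $m_1=m_2$. Lai and Wei \cite{LW2} recently extended Riedler's theorem to $\lambda$-hypersurfaces, under the same restriction. The restriction leaves out $\Sp^a\times\Sp^b$ for $a\neq b$. It also leaves out all but two of the infinitely many families with $g=4$, and in particular all the inhomogeneous examples of \cite{FKM}.

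The situation for minimal hypersurfaces of spheres is similar. Carlotto and Schulz \cite{CS} embedded $\Sp^1\times\Sp^a\times\Sp^a$ minimally in $\Sp^{2a+2}$. Lai and Wei \cite{LW1} treated $\Sp^1\times M$ for isoparametric hypersurfaces $M$ of an equator; see Firester and Tsiamis \cite{FT} for related families. Peng \cite{Pe} considered rotational doughnuts for other radial weights. In all these existence results for doughnuts the reduced problem has a mirror symmetry, so that it suffices to find an arc which meets the mirror orthogonally. A different, perturbative construction of closed profiles, for large exponents, is due to Zhang \cite{Zh}. As far as we know, it has remained open whether the doughnut exists for arbitrary multiplicities. We show that it does.

Recall that a compact connected submanifold of a sphere is \emph{isoparametric} if its normal bundle is flat and its principal curvatures along parallel normal fields are constant. We always assume that it has positive dimension.

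\begin{theorem}\label{thm:intro}
Let $M\subset\Sp^n$ be an isoparametric submanifold.
\begin{itemize}
\item[i)] If $M$ has codimension one, then $\R^{n+1}$ contains a closed embedded self-shrinker diffeomorphic to $\Sp^1\times M$.
\item[ii)] If $M$ has codimension two, then $\Sp^n$ contains a closed embedded minimal hypersurface diffeomorphic to $\Sp^1\times M$.
\end{itemize}
\end{theorem}

The first new case of i) is $\Sp^1\times\Sp^1\times\Sp^2\subset\R^5$. Part ii) covers $\Sp^1\times\Sp^a\times\Sp^b\times\Sp^c\subset\Sp^{a+b+c+2}$ for all $a,b,c\geq1$, as well as the principal orbits of the isotropy representations of all symmetric spaces of rank three. Both parts follow from one statement about planar curves, Theorem \ref{thm:main}. It says that the metric $e^{-2f}|dx|^2$ on a convex planar domain has a simple closed geodesic if $f$ is uniformly convex and blows up at the boundary in a suitable way.

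Our approach is modelled on the way in which Oelen, Rink and Sensi \cite{ORS} find periodic orbits of symmetric billiards. They impose a symmetry, follow the gradient flow of the length, and take a limit point. A comparison principle confines the flow line, the non-increase of crossings preserves its type, and the sign of the Hessian prevents it from falling back onto a trivial solution. A separate estimate keeps it away from the singularities of the length. All four steps have counterparts here. In \cite{ORS}, however, a reflection removes the unstable directions, and one initial condition suffices. We have no reflection, so we let a three-parameter family of circles flow and select a member by a topological argument. Our singularities are also of a different kind, and we avoid them by playing volume comparison against the Gauss--Bonnet formula.

Several further ideas are borrowed. Curve shortening was used to find closed geodesics by Grayson \cite{Gr} and Angenent \cite{An05}, and to recover Angenent's doughnut by Drugan and Nguyen \cite{DN}. Lemma \ref{lem:chord} adapts the distance comparison of Huisken \cite{Hu} and Andrews and Bryan \cite{AB}. The exclusion of double sheets by a Jacobi field goes back to Choi and Schoen \cite{ChS}. Ma, Muhammad and M{\o}ller \cite{MMM} used the positive curvature of the reduced metric to prove compactness of rotational self-shrinkers.

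The paper is arranged as follows. Section \ref{sec:equation} sets up the geodesic equation. Section \ref{sec:flow} treats the gradient flow for weights without singularities, and Section \ref{sec:regular} uses it to find closed geodesics for these weights. Section \ref{sec:hessian} deals with the Hessian. Section \ref{sec:technical} prepares the passage to singular weights, which is carried out in Section \ref{sec:main}. The geometric consequences are drawn in Section \ref{sec:applications}, and Section \ref{sec:conclusion} lists some remaining questions. Appendix \ref{app} checks the hypotheses for the weights that occur.

\section{A weighted geodesic equation}\label{sec:equation}

In this section we introduce the planar problem and recall how it produces hypersurfaces. Let $D\subset\R^2$ be open and convex, and let $f\in C^\infty(D)$. For a curve $X$ in $D$ we write $s$ for Euclidean arclength, $T=X_s$ for the unit tangent and $\nu$ for a unit normal. The curvature $\kappa$ is defined by $X_{ss}=-\kappa\nu$. If the curve is simple and closed, then $\Omega$ denotes the open region it encloses and $\nu$ points outward. In that case $\ell(x,y)$ denotes the length of the shorter arc between two of its points.

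The \emph{weighted length} $W=\int e^{-f}ds$ is the length in the metric $g_f:=e^{-2f}|dx|^2$. Its first variation under a normal velocity $v$ is $\int(\kappa-\langle\nabla f,\nu\rangle)\,v\,e^{-f}ds$. We therefore call a solution of
\begin{equation}\label{eq:geo}
\kappa=\langle\nabla f,\nu\rangle
\end{equation}
an \emph{$f$-geodesic}. The Gauss curvature of $g_f$ is $K_f=e^{2f}\Delta f$. For a simple closed $f$-geodesic, the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\int_\Omega K_f\,dA_f=2\pi,\qquad dA_f:=e^{-2f}dx .
\end{equation}

\begin{definition}\label{def:adm}
Put $d(x):=\operatorname{dist}(x,\partial D)$ and $\delta(x):=\min\{d(x),(1+|x|)^{-1}\}$. We call $f$ \emph{admissible} if there are $c,C>0$ such that, on $D$,
\[
{\rm(W1)}\ \ \nabla^2f\geq cI,\qquad
{\rm(W2)}\ \ e^{-f}\leq Cd,\qquad
{\rm(W3)}\ \ \delta|\nabla f|\leq C,\qquad
{\rm(W4)}\ \ d^2\Delta f\geq c .
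\]
\end{definition}

By (W1) and (W2), the sublevel sets of an admissible $f$ are compact. Admissibility is unaffected by translations and by adding constants. Whenever $f$ is admissible, we may thus assume that
\begin{equation}\label{eq:normal}
\min f=f(0)=0,\qquad\text{and hence}\qquad f(x)\geq\tfrac c2|x|^2 .
\end{equation}

The link with hypersurfaces is the following standard lemma, cf.\ \cite{HL}.

\begin{lemma}\label{lem:reduction}
Let $M$ be compact and let $(B,g_B)$ be a surface. Suppose that $M\times B$ carries a metric for which the projection to $B$ is a Riemannian submersion. Suppose also that the mean curvature vector of the fibres is the horizontal lift of $-\nabla\log V$, for a positive function $V$ on $B$. If $\gamma\subset B$ is a simple closed curve with curvature vector $\vec\kappa$, then the mean curvature vector of the embedded hypersurface $M\times\gamma$ is the horizontal lift of $\vec\kappa-(\nabla\log V)^\perp$. In particular, $M\times\gamma$ is minimal if and only if $\gamma$ is a geodesic of $V^2g_B$.
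\end{lemma}
\begin{proof}
The trace of the second fundamental form over the fibre directions is the normal part of the mean curvature vector of the fibre. The remaining tangent direction is the horizontal lift of the tangent of $\gamma$, and it contributes the lift of $\vec\kappa$.
\end{proof}

\begin{remark}
Convexity alone does not yield a closed geodesic. Let $e^{-f}=(1-x_1^2-\mu x_2^2)^{1/2}$ on the interior of an ellipse, with $\sqrt\mu$ irrational. Then (W1), (W3) and (W4) hold, and $e^{-f}\leq Cd^{1/2}$. The $f$-geodesics are the trajectories of a non-resonant harmonic oscillator at a fixed energy. Only the two axes carry periodic trajectories, so there is no simple closed $f$-geodesic.
\end{remark}

\section{The gradient flow of the weighted length}\label{sec:flow}

In this section and the next we work with weights that have no singularities. We call $f\in C^\infty(\R^2)$ \emph{regular} if there are $c,\Lambda,J>0$ such that
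\begin{equation}\label{eq:regular}
cI\leq\nabla^2f\leq\Lambda I\qquad\text{and}\qquad|\nabla f(x)-cx|\leq J\quad\text{on }\R^2 .
\end{equation}
Our main tool is the flow
\begin{equation}\label{eq:flow}
X_t=X_{ss}+\nabla f(X)
\end{equation}
of closed curves $\gamma_t=X(\R/\mathbb Z,t)$. Its normal velocity is $-\kappa+\langle\nabla f,\nu\rangle$, and its tangential velocity only reparametrizes the curve. We use the following known facts.

\begin{proposition}[Angenent \cite{An90}, Oaks \cite{Oa}]\label{prop:known}
Every smooth simple closed curve is the initial condition of a unique maximal solution $\gamma_t$, $0\leq t<t_*$, of \eqref{eq:flow}. On compact time intervals, the solution depends continuously on the initial curve. Each $\gamma_t$ is simple. If $t_*<\infty$, then $\gamma_t$ shrinks to a point as $t\to t_*$.
\end{proposition}

The preservation of simplicity is a case of the Sturmian principle for curves. The last statement is Oaks' extension of Grayson's theorem to uniformly parabolic flows that do not depend on the orientation of the curve. These results are formulated for bounded forcing terms. This is no restriction, because by \eqref{eq:regular} and the maximum principle a solution stays in a bounded set for bounded times.

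We write $L(t)$ for the Euclidean length of $\gamma_t$ and $A(t)$ for the Euclidean area it encloses. The first variation formula and the divergence theorem give
\begin{equation}\label{eq:laws}
\dot W=-\int_{\gamma_t}(\kappa-\langle\nabla f,\nu\rangle)^2e^{-f}ds,\qquad
\dot A=-2\pi+\int_{\Omega_t}\Delta f\,dx .
\end{equation}
Thus $W$ is a Lyapunov function. We next describe six regions that a flow line cannot leave.

\begin{lemma}\label{lem:trap}
Each of the following conditions persists once it holds:
\[
\gamma_t\subset\{\pm x_1>J/c\},\qquad\gamma_t\subset\{\pm x_2>J/c\},\qquad A(t)>\pi/c,\qquad A(t)<\pi/\Lambda .
\]
\end{lemma}
\begin{proof}
Suppose that the curve lies in $\{x_1>R\}$ at some time, with $R>J/c$, and later touches the line $\{x_1=R\}$ for the first time. At the point of contact, $\partial_tx_1=\partial_s^2x_1+\partial_1f\geq cR-J>0$, which is impossible. The other half-planes are treated alike. The statements about the area follow from $2cA-2\pi\leq\dot A\leq2\Lambda A-2\pi$.
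\end{proof}

The following lemma is a quantitative form of the statement that no crossings are created.

\begin{lemma}\label{lem:chord}
Let $\gamma_t$ be a solution of \eqref{eq:flow} with $L(t)\geq L_0>0$ for all $t$. There are $\ell_0\in(0,L_0/3]$ and $\varepsilon_0\in(0,1)$ such that
\begin{equation}\label{eq:chord}
|x-y|\geq\varepsilon_0\min\{\ell(x,y),\ell_0\}\quad\text{for all $t$ and all }x,y\in\gamma_t .
\end{equation}
\end{lemma}
\begin{proof}
Choose $\ell_0\leq L_0/3$ with $\Lambda\ell_0^2\leq2$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,\ell_0/2]$ and to $0$ on $[\ell_0,\infty)$. For $\eta>0$, define $\psi$ by $\psi(0)=0$ and $\psi'(\ell)=\chi(\ell)/(\ell+\eta)$. This function is concave and non-decreasing, and $\psi(a+b)<\psi(a)+\psi(b)$ for $a,b>0$. We claim that, for small $\eta$,
\begin{equation}\label{eq:psi}
4\psi''+c\psi+\Big(\frac8\ell-\Lambda\ell\Big)\psi'>0\quad\text{for all }\ell>0 .
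\end{equation}
For $\ell\geq\ell_0$ the left side is $c\psi$. For $\ell\leq\ell_0$ we have $8/\ell-\Lambda\ell\geq6/\ell$ and $\psi''\geq\chi'/(\ell+\eta)-\psi'/\ell$. The left side is then at least $c\psi+4\chi'/(\ell+\eta)$. The last term vanishes outside $[\ell_0/2,\ell_0]$ and is bounded independently of $\eta$. On that interval $\psi\geq\log(1+\ell_0/2\eta)$, which proves the claim.

Fix such an $\eta$. Choose $\varepsilon>0$ so small that $\varepsilon\psi'\leq\frac1{10}$ and that
\[
Z:=|x-y|-\varepsilon\psi(\ell(x,y))
\]
is positive for all distinct $x,y\in\gamma_0$. We show that $Z$ stays positive. This implies \eqref{eq:chord}, because $\psi(\ell)\geq\psi(\ell_0)\min\{\ell/\ell_0,1\}$.

On compact time intervals the curvature is bounded, so $Z>0$ whenever $\ell$ is small and positive. If $Z$ does not stay positive, there is therefore a first time at which it vanishes at two distinct points $x,y$. The function $Z$ is smooth near this pair, since $\psi$ is constant near $L/2$. Orient the curve so that the shorter arc runs from $x$ to $y$, and put $e=(y-x)/|y-x|$. The first derivatives of $Z$ along the curve vanish, so
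\[
\langle e,T_x\rangle=\langle e,T_y\rangle=\varepsilon\psi'=:\cos\theta\in[0,\tfrac1{10}].
\]
The open segment from $x$ to $y$ contains no point $z$ of the curve. Otherwise we would have
\[
|x-y|=|x-z|+|z-y|\geq\varepsilon\psi(\ell(x,z))+\varepsilon\psi(\ell(z,y))>\varepsilon\psi(\ell(x,y)).
\]
The segment thus lies on one side of the curve, and $\langle e,\nu_x\rangle$ and $\langle e,\nu_y\rangle$ have opposite signs. It follows that $T_x+T_y$ is parallel to $e$, and that the angle between $T_x$ and $T_y$ is $2\theta>\sqrt8$. By the Cauchy--Schwarz inequality, $\int_x^y\kappa^2ds\geq8/\ell$.

Now move $x$ backward and $y$ forward along the curve at unit speed. The second derivative of $Z$ is non-negative, which gives
\[
\langle e,X_{ss}(y)-X_{ss}(x)\rangle\geq4\varepsilon\psi'' .
\]
Under \eqref{eq:flow} the arclength element evolves by $\partial_t\,ds=(\nabla^2f(T,T)-\kappa^2)\,ds$. Using \eqref{eq:regular} and $|y-x|=\varepsilon\psi$, we find
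\begin{align*}
\partial_tZ&=\langle e,X_{ss}(y)-X_{ss}(x)\rangle+\langle e,\nabla f(y)-\nabla f(x)\rangle+\varepsilon\psi'\int_x^y\big(\kappa^2-\nabla^2f(T,T)\big)ds\\
&\geq\varepsilon\Big(4\psi''+c\psi+\Big(\frac8\ell-\Lambda\ell\Big)\psi'\Big)>0 .
\end{align*}
But $\partial_tZ\leq0$ at a first zero, a contradiction.
\end{proof}

\begin{corollary}\label{cor:length}
In the situation of Lemma \ref{lem:chord}, if $A(t)$ is bounded, then so is $L(t)$.
\end{corollary}
\begin{proof}
Put $r=\varepsilon_0\ell_0/2$. Fix $x\in\gamma_t$, and parametrize $\gamma_t$ by arclength with $X(0)=x$. By \eqref{eq:chord}, only the arc $X((-\ell_0,\ell_0))$ meets the closed disc $\overline B_r(x)$.

For almost every $\sigma\in(0,r)$ the circle $\partial B_\sigma(x)$ is transverse to $\gamma_t$. Each of the arcs $X([0,\ell_0])$ and $X([-\ell_0,0])$ then crosses it an odd number of times. The crossing points are paired up by the components of $\Omega_t\cap\partial B_\sigma(x)$. Hence some component joins a point $X(u)$ with $u\geq\sigma$ to a point $X(v)$ with $v\leq-\sigma$. Since $L\geq3\ell_0$, both arcs of $\gamma_t$ between these points have length at least $\sigma$. By \eqref{eq:chord}, the component has length at least $\varepsilon_0\sigma$. Integration over $\sigma$ shows that $\Omega_t\cap B_r(x)$ has area at least $\varepsilon_0r^2/2$.

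Finally, choose $\lfloor L/\ell_0\rfloor$ equally spaced points on $\gamma_t$. The discs of radius $r$ around them are disjoint by \eqref{eq:chord}. Thus $\lfloor L/\ell_0\rfloor\,\varepsilon_0r^2/2\leq A$.
\end{proof}

\section{Closed geodesics of regular weights}\label{sec:regular}

We now find a flow line that avoids the six regions of Lemma \ref{lem:trap}, and we show that it accumulates on a geodesic.

\begin{proposition}\label{prop:regular}
If $f$ is regular, then there is a simple closed $f$-geodesic.
\end{proposition}
\begin{proof}
Choose $r_-,r_+>0$ with $r_-^2<1/\Lambda$ and $r_+^2>1/c$, and put $R=J/c+r_++1$. To each point $(z,r)$ of the box $Q=[-R,R]^2\times[r_-,r_+]$ we associate the flow line that starts at the circle with centre $z$ and radius $r$.

For $i=1,2$, let $U_i^\pm\subset Q$ consist of the points whose flow line lies in $\{\pm x_i>J/c\}$ at some time. Let $U_3^+$ and $U_3^-$ consist of the points for which, at some time, $A>\pi/c$ and $A<\pi/\Lambda$ respectively. These six sets are open in $Q$ by continuous dependence. By Lemma \ref{lem:trap}, $U_i^+\cap U_i^-=\emptyset$. Moreover, $U_i^+$ and $U_i^-$ contain the two opposite faces of $Q$ in the $i$-th direction. The continuous functions
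\[
G_i:=\operatorname{dist}(\cdot,Q\setminus U_i^+)-\operatorname{dist}(\cdot,Q\setminus U_i^-),\qquad i=1,2,3,
\]
are positive on $U_i^+$ and negative on $U_i^-$. By the Poincar\'e--Miranda theorem they have a common zero, and this point belongs to none of the six sets.

Let $\gamma_t$ be its flow line. Then $\pi/\Lambda\leq A(t)\leq\pi/c$ for all $t$, so $t_*=\infty$ by Proposition \ref{prop:known}. The isoperimetric inequality bounds $L(t)$ from below. Lemma \ref{lem:chord} therefore applies, and Corollary \ref{cor:length} bounds $L(t)$ from above. Each $\gamma_t$ is connected and so meets both strips $\{|x_i|\leq J/c\}$. Hence all $\gamma_t$ lie in one bounded set.

Since $W\geq0$, formula \eqref{eq:laws} yields times $t_k\to\infty$ at which $\int(\kappa-\langle\nabla f,\nu\rangle)^2ds\to0$. Parametrized at constant speed, the curves $\gamma_{t_k}$ are bounded in $H^2(\R/\mathbb Z)$. A subsequence converges weakly in $H^2$ and strongly in $C^1$. The limit is a closed curve of positive length which solves \eqref{eq:geo}, and it is therefore smooth. It inherits \eqref{eq:chord}, so it is simple.
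\end{proof}

\begin{remark}
The geodesic in Proposition \ref{prop:regular} comes with no bounds that are independent of $\Lambda$ and $J$. Such bounds are needed to reach singular weights, and they occupy the next three sections.
\end{remark}

\section{The Hessian of the weighted length}\label{sec:hessian}

From now on $f$ is admissible. In this section we show that every complete $f$-geodesic is unstable. As a consequence, simple closed geodesics cannot collapse onto an arc that is traversed twice. Linearizing \eqref{eq:geo} in the direction $w\nu$ gives the Jacobi equation
\begin{equation}\label{eq:jacobi}
(e^{-f}w_s)_s+e^{-f}q\,w=0,\qquad q:=\kappa^2+\nabla^2f(\nu,\nu)\geq c .
\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $\sigma:(s_-,s_+)\to D$ be a maximally extended $f$-geodesic, parametrized by Euclidean arclength. Every nontrivial solution of \eqref{eq:jacobi} along $\sigma$ changes sign.
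\end{lemma}
\begin{proof}
We first show that the variable $\tau=\int e^{f(\sigma(s))}ds$ ranges over all of $\R$. If $s_+=\infty$, then $\tau\to\infty$ because $f\geq0$. If $s_+<\infty$, then $\sigma(s)$ converges as $s\to s_+$, and by maximality the limit lies on $\partial D$. Hence $d(\sigma(s))\leq s_+-s$, and (W2) gives $e^f\geq1/(C(s_+-s))$. Again $\tau\to\infty$. The other end is treated in the same way.

In the variable $\tau$, equation \eqref{eq:jacobi} becomes $w_{\tau\tau}=-e^{-2f}qw$. A solution $w\geq0$ is thus a non-negative concave function on $\R$, and so it is constant. Since $q>0$, it is zero.
\end{proof}

\begin{proposition}\label{prop:sheet}
Let $f_j\in C^\infty(\R^2)$ converge to $f$ in $C^\infty_{\rm loc}(D)$, and let $\gamma_j$ be a simple closed $f_j$-geodesic. For every compact $E\subset D$ there is an $r>0$ such that, for all large $j$,
\[
x\in\gamma_j\cap E,\quad y\in\gamma_j,\quad|x-y|<r\qquad\Longrightarrow\qquad\ell(x,y)\leq2|x-y| .
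\]
\end{proposition}
\begin{proof}
If not, then along a subsequence there are $x_j\in\gamma_j\cap E$ and $y_j\in\gamma_j$ with $|x_j-y_j|\to0$ and $\ell(x_j,y_j)>2|x_j-y_j|$. By \eqref{eq:geo} the curvature of $\gamma_j$ is uniformly bounded near $E$. Therefore $\ell(x_j,y_j)$ is bounded away from zero.

Let $\sigma_j,\tilde\sigma_j:\R\to\gamma_j$ be arclength parametrizations that start at $x_j$ and $y_j$. After passing to a subsequence, their initial data converge. They then converge, smoothly on compact subintervals, to maximal $f$-geodesics $\sigma,\tilde\sigma$ with $\sigma(0)=\tilde\sigma(0)$. If these were transverse at that point, then $\gamma_j$ would cross itself for large $j$. Reversing $\tilde\sigma_j$ if necessary, we may thus assume that $\tilde\sigma=\sigma$.

Let $I\ni0$ be a compact interval in the domain of $\sigma$. For large $j$, a piece of $\tilde\sigma_j$ can be reparametrized as a normal graph $\sigma_j+w_j\nu_j$ over $I$, with $w_j\to0$ in $C^2(I)$. We have $w_j(0)\neq0$, because $\ell(x_j,y_j)$ is bounded away from zero. Both $w_j$ and the zero function solve the equation for $f_j$-geodesic graphs over $\sigma_j$. Subtracting, we see that $w_j$ solves a linear second order equation whose coefficients converge to those of \eqref{eq:jacobi}.

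Divide $w_j$ by $|w_j(0)|+|w_j'(0)|$. A subsequence converges, on every such $I$, to a nontrivial solution of \eqref{eq:jacobi}. This solution changes sign by Lemma \ref{lem:jacobi}. Hence $w_j$ has a zero for large $j$. The zero is simple, since $w_j$ is a nontrivial solution of a linear equation. It is therefore a transverse self-intersection of $\gamma_j$, a contradiction.
\end{proof}

\section{Preparations for the proof of the main theorem}\label{sec:technical}

In this section we approximate $f$ by regular weights and bound from below the area enclosed by their geodesics. We also estimate the curvature of $g_f$ near the boundary. The normalization \eqref{eq:normal} is in force.

\begin{lemma}\label{lem:approx}
There are regular functions $f_j$ with the following properties.
\begin{itemize}
\item[i)] $\nabla^2f_j\geq cI$ and $f_j\geq\frac c2|x|^2$ on $\R^2$, and $f_j\leq f+1$ on $D$.
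\item[ii)] $f_j\to f$ in $C^\infty_{\rm loc}(D)$.
\item[iii)] $e^{-2f_j}\to e^{-2f}\mathbf 1_D$ in $L^1(\R^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $h=f-\frac c2|x|^2$ is convex and non-negative on $D$. For $x\in\R^2$ put
\[
h_j(x):=\inf_{y\in D}\big(h(y)+j|x-y|\big).
\]
Then $h_j$ is convex, non-negative and $j$-Lipschitz. On $D$ we have $h_j\leq h$, with equality wherever $|\nabla h|\leq j$. For $x\notin D$ we have $h_j(x)\to\infty$, because $h$ tends to infinity at every point of $\partial D$.

Let $\eta_j\geq0$ be a radial mollifier supported in the disc of radius $j^{-2}$, and put $f_j:=\frac c2|x|^2+h_j*\eta_j$. The function $h_j*\eta_j$ is convex, with bounded gradient and Hessian, so $f_j$ is regular. Moreover $h_j\leq h_j*\eta_j\leq h_j+1/j$. This gives i). Part ii) holds because $h_j=h$ near any given compact subset of $D$ when $j$ is large. Part iii) follows by dominated convergence.
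\end{proof}

By Proposition \ref{prop:regular}, each $f_j$ has a simple closed geodesic $\gamma_j$. Let $\Omega_j$ be the region it encloses.

\begin{lemma}\label{lem:disc}
There are a compact set $E_0\subset D$ and an $a_0>0$ such that $A_{f_j}(\Omega_j\cap E_0)\geq a_0$ for all large $j$.
\end{lemma}
\begin{proof}
Let $x_j$ be a point of $\gamma_j$ closest to the origin. The vector $x_j$ is normal to $\gamma_j$ there, so \eqref{eq:geo} gives
\[
0\leq\tfrac12(|X|^2)_{ss}=1-\langle\nabla f_j(x_j),x_j\rangle .
\]
By convexity, $f_j(x_j)\leq f_j(0)+\langle\nabla f_j(x_j),x_j\rangle\leq2$. Let $E=\{f\leq3\}$. For large $j$ we have $f_j>2$ on $\partial E$. Since $f_j$ is convex and $f_j(0)\leq1$, it follows that $x_j\in E$.

Take $r$ as in Proposition \ref{prop:sheet}. Decrease it so that the closed $2r$-neighbourhood $E_0$ of $E$ lies in $D$, and so that $|\nabla f_j|\leq1/(10r)$ on $E_0$ for large $j$. Then $\gamma_j\cap B_r(x_j)$ is contained in the arc of length $4r$ centred at $x_j$. This arc has curvature at most $1/(10r)$. It is therefore a graph over its tangent line at $x_j$, and stays within $r/5$ of that line.

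The two discs of radius $r/4$ centred at $x_j\pm\frac r2\nu$ are consequently disjoint from $\gamma_j$. The segment between their centres crosses $\gamma_j$ exactly once, so one of the discs lies in $\Omega_j$. Since $f_j\leq f+1$ on $E_0$, the lemma follows.
\end{proof}

We measure closeness to the boundary, and to infinity, by the function
\[
\rho:=\delta e^{-f}\ \text{ on }D,\qquad\rho:=0\ \text{ on }\R^2\setminus D .
\]
It is continuous and takes values in $[0,1]$. For $\varepsilon>0$, the set $\{\rho\geq\varepsilon\}$ is a compact subset of $D$.

\begin{lemma}\label{lem:rho}
\begin{itemize}
\item[i)] There is a $C_1>0$ such that $\rho$ is $C_1$-Lipschitz with respect to each metric $g_{f_j}$.
\item[ii)] There is a non-increasing function $k:(0,\infty)\to(0,\infty)$ with $\int_0^1t\,k(t)\,dt=\infty$ such that $K_f\geq k(\rho)$ on $D$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\delta$ is $1$-Lipschitz. By (W3) and Lemma \ref{lem:approx}, the local Euclidean Lipschitz constant of $\rho$ on $D$ is at most $(1+C)e^{-f}\leq e(1+C)e^{-f_j}$. Since $\rho$ is continuous and vanishes outside $D$, this proves i).

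For ii) we write $K_f=\delta^2\Delta f/\rho^2$. Where $\delta=d$, we have $\delta^2\Delta f\geq c$ by (W4). Elsewhere, (W1) gives $\delta^2\Delta f\geq2c(1+|x|)^{-2}\geq c(1+|x|^2)^{-1}$. By \eqref{eq:normal}, $|x|^2\leq\frac2cf\leq\frac2c\log(1/\rho)$. In both cases we obtain $\delta^2\Delta f\geq c_1/\log(e/\rho)$ for some $c_1>0$. We may thus take
\[
k(t)=\frac{c_1}{t^2\log(e/t)}\ \text{ for }t\leq1,\qquad k(t)=c_1\ \text{ for }t\geq1 .\qedhere
\]
\end{proof}

\section{Simple closed geodesics of admissible weights}\label{sec:main}

We can now prove the main result. The idea is that a region with geodesic boundary and positive curvature cannot have a thin tip unless its whole area is small. A tip that is not thin, however, collects too much curvature when it approaches $\partial D$.

\begin{theorem}\label{thm:main}
Let $D\subset\R^2$ be open and convex, and let $f\in C^\infty(D)$ be admissible. Then $D$ contains a smooth simple closed $f$-geodesic.
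\end{theorem}
\begin{proof}
Let $f_j$, $\gamma_j$ and $\Omega_j$ be as in Section \ref{sec:technical}. We first show that the regions $\Omega_j$ eventually lie in one compact subset of $D$.

Fix $\varepsilon>0$, and suppose that for infinitely many $j$ there is a point $p_j\in\Omega_j$ with $\rho(p_j)=\varepsilon$. Let $r_j$ be the intrinsic distance from $p_j$ in the compact surface $(\overline\Omega_j,g_{f_j})$. The boundary of this surface is a geodesic, so any two interior points are joined by a minimizing geodesic in the interior. Its Gauss curvature is $e^{2f_j}\Delta f_j\geq2c$. The Bonnet--Myers theorem therefore gives $r_j\leq R:=\pi/\sqrt{2c}$. By the Bishop--Gromov inequality, $A_{f_j}(\{r_j\leq r\})/r^2$ is non-increasing in $r$. Together with Lemma \ref{lem:disc}, this gives
\[
A_{f_j}(\{r_j\leq r\})\geq a_0\,r^2/R^2\qquad\text{for }0\leq r\leq R .
\]
The function $r\mapsto k(\varepsilon+C_1r)$ is non-increasing. Integrating over its superlevel sets, we obtain
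\begin{equation}\label{eq:layer}
\int_{\Omega_j}k(\varepsilon+C_1r_j)\,dA_{f_j}\geq\frac{2a_0}{R^2}\int_0^Rk(\varepsilon+C_1r)\,r\,dr .
\end{equation}

By Lemma \ref{lem:rho}~i) we have $\rho\leq\varepsilon+C_1r_j$ on $\Omega_j$. Let $\eta>0$. On the compact set $\{\rho\geq\eta\}$ the curvatures $K_{f_j}$ converge uniformly to $K_f>0$. For large $j$, Lemma \ref{lem:rho}~ii) thus yields
\[
K_{f_j}\geq\tfrac12k(\rho)\geq\tfrac12k(\varepsilon+C_1r_j)\qquad\text{on }\Omega_j\cap\{\rho\geq\eta\}.
\]
On the rest of $\Omega_j$ we only use that $K_{f_j}>0$ and $k(\varepsilon+C_1r_j)\leq k(\varepsilon)$. From \eqref{eq:GB} and \eqref{eq:layer} we find
\[
2\pi\geq\frac{a_0}{R^2}\int_0^Rk(\varepsilon+C_1r)\,r\,dr-\frac{k(\varepsilon)}2\,A_{f_j}(\{\rho<\eta\}).
\]
By Lemma \ref{lem:approx}~iii), the last term tends to zero if we let first $j\to\infty$ and then $\eta\to0$. Hence
\begin{equation}\label{eq:final}
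\int_0^Rk(\varepsilon+C_1r)\,r\,dr\leq\frac{2\pi R^2}{a_0}.
\end{equation}

The right side of \eqref{eq:final} does not depend on $\varepsilon$. The left side tends to infinity as $\varepsilon\to0$, by monotone convergence and Lemma \ref{lem:rho}~ii). We choose $\varepsilon<\min_{E_0}\rho$ so small that \eqref{eq:final} fails. Then $\Omega_j$ is disjoint from $\{\rho=\varepsilon\}$ for all large $j$. Since $\Omega_j$ is connected and meets $E_0$, its closure lies in the compact set $E:=\{\rho\geq\varepsilon\}\subset D$.

It remains to pass to the limit. By Proposition \ref{prop:sheet} there is an $r>0$ such that, for large $j$,
\begin{equation}\label{eq:limitchord}
|x-y|\geq\min\{r,\tfrac12\ell(x,y)\}\qquad\text{for all }x,y\in\gamma_j .
\end{equation}
Points of $\gamma_j$ that are at least $2r$ apart along the curve are thus at least $r$ apart in $E$. This bounds the lengths of the $\gamma_j$ from above. Their curvatures are bounded by \eqref{eq:geo}, which bounds the lengths from below. By continuous dependence for the equation \eqref{eq:geo}, a subsequence converges smoothly to a closed $f$-geodesic in $E$. The limit satisfies \eqref{eq:limitchord}, so it is simple.
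\end{proof}

\section{Self-shrinking and minimal doughnuts}\label{sec:applications}

In this section we apply Theorem \ref{thm:main} to three geometric problems. We use the following structure theory, for which we refer to \cite[Chapter 6]{PT}.

Let $M\subset\Sp^n\subset\R^{n+1}$ be isoparametric, and let $N$ be its normal space in $\R^{n+1}$ at a point $p$. There are finitely many unit vectors $\alpha\in N$ and integers $m_\alpha\geq1$ with the following properties.
\begin{itemize}
\item The hyperplanes $\alpha^\perp$ are the mirrors of a finite reflection group on $N$, and $p$ lies in the chamber $\mathcal C=\{\xi\in N:\langle\alpha,\xi\rangle>0\text{ for all }\alpha\}$.
\item The parallel submanifolds of $M$ through the points of $\mathcal C$ foliate an open subset of $\R^{n+1}$ diffeomorphic to $M\times\mathcal C$. The projection to $\mathcal C$ is a Riemannian submersion which preserves the distance to the origin.
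\item The mean curvature vector of the fibres is the horizontal lift of $-\nabla\log V$, where
\[
V(\xi)=\prod_\alpha\langle\alpha,\xi\rangle^{m_\alpha}.
\]
\end{itemize}
The next two theorems make up Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:shrinker}
Let $M\subset\Sp^n$ be an isoparametric hypersurface. There is a closed embedded self-shrinker in $\R^{n+1}$ which is diffeomorphic to $\Sp^1\times M$ and is a union of parallel submanifolds of $M$.
\end{theorem}
\begin{proof}
Here $N$ is a plane and $D=\mathcal C$ is a wedge or a half-plane. The position vector of $\R^{n+1}$ is the horizontal lift of the position vector of $N$. By Lemma \ref{lem:reduction}, $M\times\gamma$ is a self-shrinker precisely when $\gamma$ is an $f$-geodesic for
\begin{equation}\label{eq:f1}
f(x)=\tfrac14|x|^2-\sum_\alpha m_\alpha\log\langle\alpha,x\rangle .
\end{equation}
This function is admissible by Proposition \ref{prop:adm}, so Theorem \ref{thm:main} applies.
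\end{proof}

\begin{theorem}\label{thm:sphere}
Let $M\subset\Sp^n$ be an isoparametric submanifold of codimension two. There is a closed embedded minimal hypersurface of $\Sp^n$ which is diffeomorphic to $\Sp^1\times M$ and is a union of parallel submanifolds of $M$.
\end{theorem}
\begin{proof}
Now $N$ has dimension three. We apply Lemma \ref{lem:reduction} inside $\Sp^n$, with base $B=\mathcal C\cap\Sp^n$. The mean curvature vector of a fibre in $\Sp^n$ is the part of its Euclidean one that is tangent to the sphere. We therefore need a simple closed geodesic of $V^2g_B$, where $g_B$ is the round metric.

Choose a point $o\in B$ in the span of the vectors $\alpha$. Then $\langle o,\xi\rangle\geq0$ for all $\xi\in B$, because the fundamental weights of a finite reflection group have non-negative inner products. Take orthonormal coordinates on $N$ with $o=(0,0,1)$, and write $\alpha=(\alpha',\alpha_3)$, so that $\alpha_3>0$. We use the stereographic coordinate $x\in\R^2$ given by $\xi=(2x,1-|x|^2)/(1+|x|^2)$. Then $B$ corresponds to
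\[
D=\{x:\lambda_\alpha(x)>0\text{ for all }\alpha\},\qquad\lambda_\alpha(x):=\alpha_3(1-|x|^2)+2\langle\alpha',x\rangle .
\]
This is an intersection of round discs, and it is contained in the unit disc. Up to a constant factor, $V^2g_B=g_f$ with
\begin{equation}\label{eq:f2}
f(x)=\Big(1+\sum_\alpha m_\alpha\Big)\log(1+|x|^2)-\sum_\alpha m_\alpha\log\lambda_\alpha(x).
\end{equation}
By Proposition \ref{prop:adm}, Theorem \ref{thm:main} applies once more.
\end{proof}

\begin{corollary}
For all $a,b,c\geq1$ there are a closed embedded self-shrinker $\Sp^1\times\Sp^a\times\Sp^b\subset\R^{a+b+2}$ and a closed embedded minimal hypersurface $\Sp^1\times\Sp^a\times\Sp^b\times\Sp^c\subset\Sp^{a+b+c+2}$. In particular, the four-torus embeds minimally in $\Sp^5$.
\end{corollary}
\begin{proof}
Products of round spheres are isoparametric.
\end{proof}

\begin{theorem}\label{thm:symmetric}
Let $G/K$ be a simply connected symmetric space of compact type and rank two, with $K$ connected. Let $M$ be a principal orbit of $K$. Then $G/K$ contains a closed embedded $K$-invariant minimal hypersurface diffeomorphic to $\Sp^1\times M$.
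\end{theorem}
\begin{proof}
The union of the principal orbits is diffeomorphic to $M\times D$, where $D\subset\R^2$ is the flat alcove on which $0<\alpha<\pi$ for all positive restricted roots $\alpha$; see \cite[Chapter VII]{He}. The projection to $D$ is a Riemannian submersion. The orbit volume is proportional to $V=\prod_\alpha(\sin\alpha)^{m_\alpha}$, with $m_\alpha\geq1$ the root multiplicities. The mean curvature vector of the orbits is the lift of $-\nabla\log V$. By Proposition \ref{prop:adm}, the function
\begin{equation}\label{eq:f3}
f(x)=-\sum_\alpha m_\alpha\log\sin\alpha(x)
\end{equation}
is admissible. The result follows from Theorem \ref{thm:main} and Lemma \ref{lem:reduction}.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

We proved that self-shrinking and minimal doughnuts exist for all multiplicities. The mirror symmetry of the reduced problem, on which earlier constructions rely, turns out to be unnecessary. What takes its place is the convexity of $f$. It enters the chord--arc estimate for the flow, it makes complete geodesics unstable, and it permits volume comparison. The multiplicities matter only through the inequality $m_\alpha\geq1$, which gives (W2).

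We do not prove that the doughnuts are unique, nor that their profile curves are convex. Our proof is also confined to two-dimensional chambers, since it depends on Grayson's theorem and on the Gauss--Bonnet formula. The weight \eqref{eq:f1} is uniformly log-concave in every rank $r$. It is therefore natural to ask whether every compact isoparametric submanifold $M$ of codimension $r$ in Euclidean space gives rise to an embedded self-shrinker $\Sp^{r-1}\times M$.

\appendix
\section{Appendix: admissibility of the three weights}\label{app}

\begin{proposition}\label{prop:adm}
The functions \eqref{eq:f1}, \eqref{eq:f2} and \eqref{eq:f3} are admissible.
\end{proposition}
\begin{proof}
For \eqref{eq:f1}, the number $\langle\alpha,x\rangle\leq|x|$ is the distance from $x$ to the line $\alpha^\perp$, and $d=\min_\alpha\langle\alpha,x\rangle$. We have
\[
\nabla^2f=\tfrac12I+\sum_\alpha m_\alpha\frac{\alpha\otimes\alpha}{\langle\alpha,x\rangle^2},\qquad|\nabla f|\leq\frac{|x|}2+\frac{\sum_\alpha m_\alpha}{d}.
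\]
This gives (W1), (W3) and (W4). With $m=\sum_\alpha m_\alpha$, we also have $e^{-f}\leq d\,|x|^{m-1}e^{-|x|^2/4}$, which gives (W2).

For \eqref{eq:f2}, write $\lambda_\alpha=\alpha_3(\alpha_3^{-2}-|x-\alpha'/\alpha_3|^2)$. This shows that $d_\alpha\leq\lambda_\alpha\leq2d_\alpha$ on $D$, where $d_\alpha$ is the distance to the circle $\{\lambda_\alpha=0\}$. Moreover $d=\min_\alpha d_\alpha$. As $D$ is bounded, (W2) and (W3) follow. Next, $|\nabla\lambda_\alpha|^2=4(1-\alpha_3\lambda_\alpha)$ and $\nabla^2\lambda_\alpha=-2\alpha_3I$, so that
\[
\nabla^2(-\log\lambda_\alpha)\geq\frac{2\alpha_3}{\lambda_\alpha}I,\qquad\Delta(-\log\lambda_\alpha)=\frac4{\lambda_\alpha^2}.
\]
The Hessian of $\log(1+|x|^2)$ has eigenvalues $2/(1+|x|^2)$ and $2(1-|x|^2)/(1+|x|^2)^2$. Both are non-negative on the unit disc. This gives (W1) and (W4).

For \eqref{eq:f3}, the function $\sin\alpha$ is comparable on $D$ to the distance $d_\alpha$ from the pair of lines $\{\alpha=0\}\cup\{\alpha=\pi\}$, and $d=\min_\alpha d_\alpha$. This gives (W2) and (W3). Finally, $\nabla^2f=\sum_\alpha m_\alpha\,\alpha\otimes\alpha/\sin^2\alpha$. This yields (W4), and it yields (W1) because the roots span the plane.
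\end{proof}

\end{document}
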